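\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rooted $K_4$-Minors via Rooted $K_{2,3}$-Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Nominate four vertices of a graph $G$. Fabila-Monroy and Wood proved
  that $G$ has no $K_4$-minor rooted at these vertices if and only if
  $G$ is a spanning subgraph of a graph in one of six explicit
  classes. We give a short proof of their theorem, based on two
  elementary facts: (1) If each of the three pairings of the nominated
  vertices is realised by two disjoint paths, then $G$ has a rooted
  $K_4$-minor or a rooted $K_{2,3}$-minor. (2) In the absence of a
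  rooted $K_4$-minor, an extremal rooted $K_{2,3}$-minor exhibits a
  2-vertex cut. One reduction at this cut accounts for all the classes
  other than the webs and those built on $K_{1,1,3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph\footnote{Graphs are finite, with no loops or
  parallel edges. We do not distinguish between a path or a component
  and its vertex set.} in which four distinct vertices are
\emph{nominated}. A set of vertices is \emph{connected} if it induces
a connected subgraph, and two disjoint sets are \emph{adjacent} if
some edge joins them. A \emph{rooted $K_4$-minor} in $G$ is a family
of four disjoint connected sets, called \emph{branch sets}, such that
any two are adjacent and each contains a nominated vertex. Robertson,
Seymour and Thomas \cite{RST} gave a structural description of the
graphs with no such minor in their work on Hadwiger's conjecture.
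Fabila-Monroy and Wood \cite{FW} obtained an exact characterisation,
with six classes of obstructions; see \cite{Moore,Dvorak} for
applications. One of the six classes consists of the webs, which are
the obstructions in the Two Paths Theorem of Seymour \cite{Seymour}
and Thomassen \cite{Thomassen}. This suggests the question:

\medskip{\it What prevents a rooted $K_4$-minor when every pairing of
  the nominated vertices is realised by two disjoint paths?}

\medskip We show that such a graph has a rooted $K_{2,3}$-minor, and
that shrinking two branch sets of this minor exposes a 2-vertex cut of
a special kind (Sections~\ref{sec:2Conn} and~\ref{sec:Linked}). The
full characterisation, Theorem~\ref{thm:Main}, follows by reducing at
that cut.

The only earlier proof of the full characterisation that we know is
the one in \cite{FW}. It first treats 3-connected graphs and
3-connected planar graphs, and then works through fifteen cases for
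separations of order at most 3. Along with Menger's Theorem and the
Two Paths Theorem, it uses Dirac's theorem on cycles, the
characterisation of rooted $K_3$-minors, and Whitney's theorem on
unique embeddings. Our proof needs only the first two of these five
results, and it does not classify separations.

Several ingredients have precedents. A 2-vertex cut that splits off
two nominated vertices separately already occurs, under the name
\emph{trisection}, as one outcome of \cite[(2.6)]{RST}. That $K_{2,3}$
realises all three pairings without having a rooted $K_4$-minor was
observed in \cite{FW}; our point is that it is the only minor-minimal
example. Further debts to \cite{FW}, whose results we number as in the
arXiv version, are noted where they arise.

\section{Background}

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$
with a neighbour in $A$. We only contract connected sets that contain
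at most one nominated vertex, and the new vertex is nominated if the
set contained one. Every rooted minor of the contracted graph then
yields one of the original graph.

The following is a standard form of Menger's Theorem; see
\cite[Section~3.3]{Diestel}.

\begin{lemma}
  \label{lem:fan}
  Let $S$ be a set of at least two vertices in a 2-connected graph.
  Then each vertex outside $S$ lies on a path that has two distinct
  ends in $S$ and no other vertex in $S$.
\end{lemma}

For distinct vertices $a,b,c,d$, an \emph{$(ac,bd)$-linkage} is a pair
of disjoint paths, one from $a$ to $c$ and one from $b$ to $d$. Given
a graph $H$, we write $H^+$ for any graph formed by adding, for every
triangle $T$ of $H$, a set $X_T$ of new vertices (possibly none) and
making $T\cup X_T$ a clique. The sets $X_T$ are pairwise disjoint. A
\emph{rib} is a plane graph whose outer face is bounded by a 4-cycle
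and whose triangles are exactly the boundaries of its inner faces. If
$H$ is a rib with outer cycle $(a,b,c,d)$, then $H^+$ is an
\emph{$(a,b,c,d)$-web}. We can now state the Two Paths Theorem; see
Humeau and Pous \cite{HP} for a recent direct proof.

\begin{lemma}[\cite{Seymour,Thomassen}]
  \label{lem:web}
  Let $a,b,c,d$ be distinct vertices of a graph $G$. Then $G$ has no
  $(ac,bd)$-linkage if and only if $G$ is a spanning subgraph of an
  $(a,b,c,d)$-web.
\end{lemma}

From here on, $G$ has four nominated vertices. We call them $a,b,c,d$,
assigning these names in whichever order is convenient. Say that $G$
is \emph{linked} if it has linkages of all three kinds $(ab,cd)$,
$(ac,bd)$ and $(ad,bc)$. A graph with a rooted $K_4$-minor is linked,
since the union of any two branch sets is connected.

\section{The 2-Connected Case}
\label{sec:2Conn}

A \emph{rooted $K_{2,3}$-minor} $(A,B,C;D,X)$ consists of five
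disjoint connected sets such that each of $A,B,C,D$ contains a
nominated vertex, and each of $A,B,C$ is adjacent to both $D$ and
$X$. Any one of the nominated vertices may be the one in $D$. The next
lemma uses the classical rerouting argument for cycles through
prescribed vertices; compare \cite{Dirac,WM}.

\begin{lemma}
  \label{lem:cycle}
  If $G$ is 2-connected, then at least one of the following holds:
  \begin{itemize}
  \item some cycle contains all four nominated vertices, or
  \item $G$ has a rooted $K_{2,3}$-minor.
  \end{itemize}
\end{lemma}

\begin{proof}
  Choose a cycle $Z$ with as many nominated vertices as possible, and
  suppose that it misses $c$. By Lemma~\ref{lem:fan}, some path $R$
  through $c$ meets $Z$ exactly in its ends $u$ and $w$. Each of the
  two $uw$-paths in $Z$ has a nominated internal vertex, as otherwise
  replacing it by $R$ would improve $Z$. Pick one on each, and call
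  them $a$ and $b$. Then $(Z\cup R)-\{a,b,c\}$ has two components
  $U\ni u$ and $W\ni w$, and both are adjacent to each of $a,b,c$.

  Suppose that $G-\{a,b,c\}$ has a path, possibly of length 0, from
  $d$ to $U\cup W$. Let $L$ be a shortest one, ending in $U$, say.
  Then $(\{a\},\{b\},\{c\};U\cup L,W)$ is a rooted $K_{2,3}$-minor.

  If there is no such path, then $d\notin Z\cup R$, so $Z$ has only
  two nominated vertices. Moreover, the path through $d$ given by
  Lemma~\ref{lem:fan} for $S=V(Z\cup R)$ has both ends in $\{a,b,c\}$.
  Joining these ends through $U$ gives a cycle with three nominated
  vertices, contrary to the choice of $Z$.
\end{proof}

\section{The Linked Case}
\label{sec:Linked}

The two lemmas of this section answer the question in the
introduction. In the first, the idea of contracting a cycle until it
alternates between two disjoint paths is taken from
\cite[Lemma~7]{FW}. We then read off the minor in one step.

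\begin{lemma}
  \label{lem:linked}
  Every linked graph has a rooted $K_4$-minor or a rooted
  $K_{2,3}$-minor.
\end{lemma}

\begin{proof}
  Let $G$ be a counterexample with fewest vertices. The nominated
  vertices lie in one component, so $G$ is connected. By minimality,
  no contraction produces a smaller linked graph. Note that a linkage
  survives the contraction of a set that meets at most one of its two
  paths.

  Suppose that $G$ has a cut-vertex $v$. Let $K$ be a component of
  $G-v$ with at most two nominated vertices, and let
  $K':=K\cup\{v\}$. If $K'$ has at least two nominated vertices, then
  we may assume that $a,b\in K'$ and $c,d\notin K$. But then both
  paths of an $(ac,bd)$-linkage contain $v$. So $K'$ has at most one
  nominated vertex. Hence a path between two nominated vertices that
  meets $K'$ contains $v$, and all three linkages survive the
  contraction of $K'$. This contradiction shows that $G$ is
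  2-connected.

  By Lemma~\ref{lem:cycle}, some cycle $Z$ passes through the
  nominated vertices, in the order $a,b,c,d$, say. Let $P$ be an
  $ac$-path and $Q$ a $bd$-path disjoint from $P$. Suppose that some
  edge $e$ of $Z$ does not join $P$ to $Q$. Then $e$ is none of
  $ab,bc,cd,da$, so it has at most one nominated end. The linkage
  $P,Q$ survives in $G/e$, and the cycle $Z/e$ contains linkages of
  the other two kinds, which is a contradiction.

  Thus the vertices of $Z$ lie alternately in $P$ and in $Q$. In
  particular, the two neighbours of $a$ on $Z$ are in $Q$, and each of
  them has its other neighbour on $Z$ in $P-a$. Delete an edge of $Q$
  between these two vertices, leaving paths $B\ni b$ and $D\ni d$.
  Both $B$ and $D$ are adjacent to $\{a\}$ and to $P-a$. Hence
  $\{a\},B,P-a,D$ is a rooted $K_4$-minor, a final contradiction.
\end{proof}

For distinct vertices $x$ and $y$, an \emph{$xy$-lobe} is a connected
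set $A$ that contains exactly one nominated vertex and satisfies
$N(A)=\{x,y\}$. In particular, an $xy$-lobe is a component of
$G-\{x,y\}$.

\begin{lemma}
  \label{lem:cut}
  If $G$ has a rooted $K_{2,3}$-minor but no rooted $K_4$-minor, then
  there are distinct vertices $x$ and $y$, with $x$ not nominated,
  such that either:
  \begin{itemize}
  \item $y$ is nominated and $G$ has three $xy$-lobes, or
  \item $y$ is not nominated and $G$ has at least two $xy$-lobes.
  \end{itemize}
\end{lemma}

\begin{proof}
  Choose a rooted $K_{2,3}$-minor $(A,B,C;D,X)$ that minimises
  $|D\cup X|$ and, subject to this, maximises $|A\cup B\cup C|$. No
  two of $A,B,C$ are adjacent: if $A$ and $B$ were, say, then
  $A,B,C\cup X,D$ would be a rooted $K_4$-minor. By maximality, it
  follows that $N(A)$, $N(B)$ and $N(C)$ are contained in $D\cup X$.

  Let $Y\in\{D,X\}$ have at least two vertices, and let $v$ be a
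  non-nominated leaf of a spanning tree of $G[Y]$. We claim that
  \begin{equation}
    \label{eq:leaf}
    \text{at least two of $A,B,C$ have $v$ as their only neighbour in $Y$.}
    \tag{$*$}
  \end{equation}
  If none of them does, remove $v$ from $Y$. If exactly one does, move
  $v$ from $Y$ into that set, which is then adjacent to
  $Y\setminus\{v\}$ by the tree edge at $v$. Either way we get a
  rooted $K_{2,3}$-minor with $|D\cup X|$ smaller. This proves
  \eqref{eq:leaf}.

  Since there are only three sets $A,B,C$, statement \eqref{eq:leaf}
  cannot hold for two vertices of the same $Y$. As $X$ has no
  nominated vertex, it therefore consists of a single vertex $x$. If
  $D$ is also a single vertex $y$, then $y$ is nominated and $A,B,C$
  are $xy$-lobes. Otherwise a spanning tree of $G[D]$ has a
  non-nominated leaf $y$, and two of $A,B,C$ are $xy$-lobes by
  \eqref{eq:leaf}.
\end{proof}

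In both outcomes $G-\{x,y\}$ is disconnected. So we have already
recovered the fact, from \cite[Theorem~8]{FW}, that a 3-connected
graph has a rooted $K_4$-minor if and only if it is linked.

\section{The Reduction}

Suppose that $x$ and $y$ are not nominated, and that $A$ and $B$ are
distinct $xy$-lobes. To \emph{reduce} $G$ at $A$ and $B$, delete
$A\cup B$, add the edge $xy$ if it is absent, and nominate $x$ and
$y$. Part~(2) of the next lemma extends \cite[Lemma~13]{FW}, where the
lobes are single vertices.

\begin{lemma}
  \label{lem:reduce}
  \leavevmode
  \begin{enumerate}
  \item A graph with three $xy$-lobes has no rooted $K_4$-minor.
  \item If $G'$ is obtained by reducing $G$, then $G$ has a rooted
    $K_4$-minor if and only if $G'$ has one.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $M_a,M_b,M_c,M_d$ be a rooted $K_4$-minor of $G$, indexed by the
  nominated vertices, and suppose that $a$ lies in an $xy$-lobe $A$.
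  Then $M_a$ meets $\{x,y\}$. For otherwise $M_a\subseteq A$, and each
  of the three disjoint sets $M_b,M_c,M_d$, being adjacent to $M_a$
  but not contained in $A$, would meet $\{x,y\}$. Applying this to
  three lobes proves (1).

  For (2), let $A\ni a$ and $B\ni b$ be the deleted lobes. Contracting
  $A\cup\{x\}$ and $B\cup\{y\}$ turns $G$ into $G'$, so a rooted
  $K_4$-minor of $G'$ gives one of $G$. Conversely, given
  $M_a,M_b,M_c,M_d$ in $G$, we may assume by the above that
  $x\in M_a$ and $y\in M_b$. Then $M_c$ and $M_d$ avoid $\{x,y\}$, so
  they have neither a vertex nor a neighbour in $A\cup B$. Remove
  $A\cup B$ from $M_a$ and $M_b$. These two sets remain connected,
  since a path that enters and then leaves a lobe uses both $x$ and
  $y$, and they are joined in $G'$ by the edge $xy$. Together with
  $M_c$ and $M_d$ they form a rooted $K_4$-minor of $G'$.
\end{proof}

\section{Obstructions}

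To \emph{attach a pair} at an edge $xy$, add two new nominated
vertices, each with neighbourhood $\{x,y\}$, and declare $x$ and $y$
not nominated. In these terms, each of the six classes of \cite{FW}
consists of all graphs $H^+$, where $H$ is as follows.

\begin{description}
\item[\normalfont Class $\mathcal{A}$] $H$ is an edge $pq$ together
  with three vertices whose neighbourhood is $\{p,q\}$. Every vertex
  except $q$ is nominated.
\item[\normalfont Class $\mathcal{B}$] $H$ is an edge with two pairs
  attached at it.
\item[\normalfont Class $\mathcal{C}$] $H$ is a triangle with a pair
  attached at each of two of its edges.
\item[\normalfont Class $\mathcal{D}$] $H$ is a rib whose four outer
  vertices are nominated.
\item[\normalfont Class $\mathcal{E}$] $H$ is a rib with outer cycle
  $(p,q,r,s)$, with $p$ and $q$ nominated and a pair attached at $rs$.
\item[\normalfont Class $\mathcal{F}$] $H$ is a rib with outer cycle
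  $(p,q,r,s)$, with one pair attached at $pq$ and one at $rs$.
\end{description}

We call $H$ a \emph{core}, and $H^+$, with the same nominated
vertices, an \emph{obstruction}.

\begin{lemma}
  \label{lem:attach}
  Attaching a pair at an edge between two nominated vertices of a core
  produces a core. Every core of class $\mathcal{B}$, $\mathcal{C}$,
  $\mathcal{E}$ or $\mathcal{F}$ is produced in this way.
\end{lemma}

\begin{proof}
  In classes $\mathcal{B}$, $\mathcal{C}$ and $\mathcal{F}$, no two
  nominated vertices are adjacent. If the outer cycle of a rib has a
  chord, then the two triangles so formed bound faces, and the rib is
  $K_4$ minus an edge. The following table is therefore complete, and
  it gives both claims.
  \begin{center}
    \begin{tabular}{clc}
      class of the core & edge used & class of the result\\
      \hline
      $\mathcal{A}$ & from $p$ to a vertex of degree 2 & $\mathcal{C}$\\
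      $\mathcal{D}$ & a chord of the outer cycle & $\mathcal{B}$\\
      $\mathcal{D}$ & an edge of the outer cycle & $\mathcal{E}$\\
      $\mathcal{E}$ & $pq$ & $\mathcal{F}$
    \end{tabular}
  \end{center}
\end{proof}

\begin{lemma}
  \label{lem:obstructions}
  No obstruction has a rooted $K_4$-minor.
\end{lemma}

\begin{proof}
  We use induction on the order of the obstruction $H^+$. In class
  $\mathcal{A}$ there are three $pq$-lobes, so
  Lemma~\ref{lem:reduce}(1) applies. A graph in class $\mathcal{D}$ is
  not linked, by Lemma~\ref{lem:web}. In any other class,
  Lemma~\ref{lem:attach} shows that $H$ arises from a core $H_0$ by
  attaching a pair $a,b$ at an edge $xy$ with nominated ends. The only
  new triangles are $axy$ and $bxy$. Reducing $H^+$ at the lobes
  $\{a\}\cup X_{axy}$ and $\{b\}\cup X_{bxy}$ therefore gives a
  smaller obstruction $H_0^+$, and Lemma~\ref{lem:reduce}(2) applies.
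\end{proof}

\section{Main Theorem}

It remains to put the lemmas together.

\begin{theorem}[Fabila-Monroy and Wood \cite{FW}]
  \label{thm:Main}
  Let $G$ be any graph with four nominated vertices. Then exactly one
  of the following holds:
  \begin{itemize}
  \item $G$ has a rooted $K_4$-minor, or
  \item some graph in
    $\mathcal{A}\cup\mathcal{B}\cup\mathcal{C}\cup\mathcal{D}\cup\mathcal{E}\cup\mathcal{F}$,
    with the same nominated vertices, has $G$ as a spanning subgraph.
  \end{itemize}
\end{theorem}

\begin{proof}
  The outcomes exclude each other by Lemma~\ref{lem:obstructions}.
  Assume that $G$ has no rooted $K_4$-minor. We establish the second
  outcome by induction on $|V(G)|$. If $G$ is not linked, then it is a
  spanning subgraph of a graph in $\mathcal{D}$, by
  Lemma~\ref{lem:web}. So let $G$ be linked. Then $G$ has a rooted
  $K_{2,3}$-minor by Lemma~\ref{lem:linked}, and Lemma~\ref{lem:cut}
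  provides vertices $x,y$ and distinct $xy$-lobes $A\ni a$ and
  $B\ni b$. Every edge of $G$ has both ends in one of the sets
  \[
    A\cup\{x,y\},\qquad B\cup\{x,y\},\qquad V(G)\setminus(A\cup B).
  \]
  Put $X_{axy}:=A\setminus\{a\}$ and $X_{bxy}:=B\setminus\{b\}$.

  First suppose that $y$ is nominated, say $y=d$. Let $H$ be the core
  of class $\mathcal{A}$ on $\{a,b,c,x,y\}$ with $p=y$ and $q=x$, and
  put $X_{cxy}:=V(G)\setminus(A\cup B\cup\{c,x,y\})$. The three
  displayed sets are cliques of $H^+$, so $G$ is a spanning subgraph
  of $H^+$.

  Now suppose that $y$ is not nominated, and reduce $G$ at $A$ and $B$
  to obtain $G'$. By Lemma~\ref{lem:reduce}(2) and induction, $G'$ is
  a spanning subgraph of an obstruction $H_0^+$. Since $x$ and $y$ are
  nominated and adjacent in $G'$, they are nominated and adjacent in
  $H_0$. Attach the pair $a,b$ to $H_0$ at $xy$. The result is a core
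  $H$, by Lemma~\ref{lem:attach}. Keep the sets $X_T$ for the
  triangles of $H_0$, and use $X_{axy}$ and $X_{bxy}$ for the two new
  triangles. Then $H^+$ contains $G'$, and $A\cup\{x,y\}$ and
  $B\cup\{x,y\}$ are cliques of $H^+$. So $G$ is a spanning subgraph
  of $H^+$.
\end{proof}

Like the proof in \cite{FW}, this proof takes the Two Paths Theorem as
given. It is used only for graphs that are not linked, that is, for
class $\mathcal{D}$. Lemmas~\ref{lem:cycle}--\ref{lem:attach}, which
carry the passage from linkages to rooted $K_4$-minors, do not depend
on it.

\end{document}
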